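\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\swapnumbers

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{clm}[pro]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\AC}{\mathcal A}
\newcommand{\wt}{\widetilde}

\title{On the topological index of lifted Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $N$ we construct a closed hyperbolic 3-manifold with an index 1 Heegaard surface whose lifts to $n$-fold covers realize every topological index between $n/N$ and $n$, for all $n$. For $3\le n\le N$ the same surface also has an $n$-fold lift that is not topologically minimal. This answers a question of Bachman. We show that no such lift exists in a regular cover of prime power degree.
\end{abstract}

\maketitle

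Let $S$ be a two-sided surface, properly embedded in a compact, orientable 3-manifold. Its \textit{disk complex} $\Gamma(S)$ has a vertex for each isotopy class of compressing disk, and a simplex for each set of classes that can be realized disjointly.

\begin{dfn}
The surface $S$ is \textit{topologically minimal} if $\Gamma(S)$ is empty or is not contractible. Its \textit{topological index} is $0$ in the first case. In the second it is the least $k$ for which $\pi_{k-1}(\Gamma(S))$ is non-trivial.
\end{dfn}

This definition is due to Bachman, who asked how the index behaves under finite covers, and whether covers of topologically minimal surfaces are topologically minimal \cite[Question 5.1]{Bac10}. Bachman and Johnson \cite{BJ10} found an index 1 Heegaard surface in a toroidal manifold which, for each $n$, has an $n$-fold lift of index $n$. Campisi and Rathbun \cite{CR18} gave hyperbolic examples. Their construction starts from a link of bridge distance at least $32n+7$, so the base manifold is chosen after $n$. Other topologically minimal surfaces of high genus appear in \cite{Lee15} and \cite{CT20}. We show that a single hyperbolic manifold serves for all $n$, that the index of the lift can be prescribed, and that the answer to Bachman's second question is no.

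\begin{thm}
\label{t:main}
For each $N\ge 3$ there is a closed hyperbolic 3-manifold $M$, with an index 1 Heegaard surface $S$ of genus $8$, that has the following properties.
\begin{enumerate}
\item Whenever $1\le k\le n\le Nk$, the lift of $S$ to some connected $n$-fold cover of $M$ has topological index exactly $k$.
\item Whenever $3\le n\le N$, the lift of $S$ to some connected $n$-fold cover of $M$ has contractible disk complex, and so is not topologically minimal.
\end{enumerate}
\end{thm}

The case $k=n$ of (1) contains the existence theorems of \cite{BJ10} and \cite{CR18}. No single surface can realize all pairs $k\le n$. Indeed, if two compressing disks on opposite sides of $S$ meet in fewer than $n$ points, then they have disjoint lifts in every $n$-fold cover, which rules out index 1. The bound $n\ge 3$ in (2) is sharp, by our second result.

\begin{thm}
\label{t:smith}
Let $S$ be a Heegaard surface of genus at least two in a closed, orientable 3-manifold, and let $p$ be prime. Suppose $\wt H_*(\Gamma(S);\mathbb Z/p)\ne 0$, as is the case when $S$ has index 1. Then the lift of $S$ to any regular cover whose degree is a power of $p$ is topologically minimal.
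\end{thm}

For part (1) of Theorem \ref{t:main} we arrange blocks in a cycle, as in \cite{BJ10}, and join them along surfaces of genus two, as in \cite{CR18}. A homology count is what makes the argument uniform in $n$. For part (2) we find a cover in which the lift has essentially one pair of disjoint disks on opposite sides. Qiang E \cite{E17} observed that having exactly one such pair forces the disk complex to be contractible.

Throughout, we fix $N$ and set $L=300N$ and $K=20L$. Surfaces are compact and orientable. Until the proof of Theorem \ref{t:smith}, homology has $\mathbb Z/2$ coefficients. A \textit{lift} of a connected set is a component of its preimage.

A properly embedded arc or loop in a surface $T$ is \textit{trivial} if it cuts off a disk. The vertices of the graph $\AC(T)$ are the isotopy classes of non-trivial arcs and of non-trivial, non-peripheral loops. Edges join classes with disjoint representatives. When $T$ has genus at least five, a vertex that meets a loop of $\AC(T)$ at most twice is within distance two of it. If $X$ is a component of $T$ cut along some loops, then a vertex $\mu$ \textit{cuts} $X$ if, in minimal position with those loops, it meets $X$ in vertices of $\AC(X)$. These vertices are the \textit{pieces} of $\mu$ in $X$. Pieces of disjoint vertices are disjoint.

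If $\delta\subset T$ is a union of disjoint loops, then $T/\delta$ denotes the result of cutting along $\delta$ and capping off with disks, called \textit{scars}. If an arc $w$ meets $\delta$ only in its endpoints, and both lie on the same scar, then $\hat w$ denotes the loop in $T/\delta$ obtained by closing $w$ across that scar. We call $w$ a \textit{wave} if $\hat w$ is trivial.

\begin{dfn}
A vertex of $\AC(T)$ is \textit{short} for $\delta$ if, in minimal position with $\delta$, it either misses $\delta$ or contains a wave. A loop $\gamma$ is \textit{remote} from $\delta$ in $T$ if the following holds for each connected cover $\wt T$ of degree at most $N$ in which all lifts of components of $\delta$ have degree one: in $\AC(\wt T)$, each lift of $\gamma$ has distance more than $K$ from each vertex that is short for the preimage of $\delta$.
\end{dfn}

The limiting argument in the next proof goes back to Kobayashi \cite{Kob88}; see also \cite{Hem01}. For the facts used about laminations, see \cite{FLP79}.

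\begin{clm}
\label{c:remote}
Let $T$ be connected with non-empty boundary. Suppose $\delta\ne\emptyset$ and each component of $T/\delta$ has positive genus. For any loop $\gamma\in\AC(T)$ there is a homeomorphism $\theta$ of $T$, the identity on $\bdy T$, such that $\gamma$ is remote from $\theta^{-j}(\delta)$ for all large $j$.
\end{clm}

\begin{proof}
Give $T$ a hyperbolic metric with geodesic boundary, and represent vertices by geodesics, orthogonal to $\bdy T$ in the case of arcs. In $T/\delta$ choose disjoint non-separating loops, one for each scar, which cross that scar once and miss the others. (They may be parallel.) Deleting the scars leaves a family $\Omega$ of arcs. These can be joined across $\delta$ to form a multicurve in minimal position with $\delta$. Every measured lamination near this multicurve has a leaf segment in the isotopy class of each arc of $\Omega$. Attracting laminations of pseudo-Anosov maps are dense, so some pseudo-Anosov class $\theta$ has an attracting lamination $\lambda$ with such segments. After taking a power we may represent $\theta$ by a map that is the identity on $\bdy T$.

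It suffices to show that $\theta^j(\gamma)$ is remote from $\delta$ for large $j$. Suppose not. There are only finitely many covers to consider, so for one cover $\wt T$ and infinitely many $j$, a path of length at most $K$ joins a lift of $\theta^j(\gamma)$ to a short vertex $x_j$. Pass to a subsequence in which the paths have the same length and their vertices converge in the Hausdorff topology. A power of $\theta$ lifts, so the preimage $\wt\lambda$ is minimal and filling. Thus any of these limits that does not cross $\wt\lambda$ contains it. The limit of the initial vertices does not cross $\wt\lambda$, and consecutive limits do not cross each other. By induction the limit of the $x_j$ contains $\wt\lambda$. Hence, for large $j$, each lift of each arc of $\Omega$ is represented by a subarc of $x_j$.

In particular $x_j$ meets the preimage $\wt\delta$, so it contains a wave $w$. Let $s$ be the scar on which $w$ ends. Then $w$ and an arc of $\bdy s$ bound a disk $\Delta$ outside $s$. By minimal position, $\Delta$ contains another scar $s'$. The lift through $s'$ of the corresponding chosen loop is non-trivial in $\wt T/\wt\delta$. It is represented by a cycle of scars and subarcs of $x_j$ which visits no scar twice. This cycle does not cross $w$, and it passes through $s$ at most once. It therefore lies in the disk $\Delta\cup s$, a contradiction.
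\end{proof}

A \textit{compression body} will mean a connected manifold $C$ obtained from $R\times[0,1]$ by attaching 1-handles to $R\times\{1\}$, where each component of the surface $R$ has positive genus and non-empty boundary. We write $\bdy_-C=R\times\{0\}$, and $\bdy_+C$ for the closure of the rest of $\bdy C$. A \textit{meridian} of $C$ is a vertex of $\AC(\bdy_+C)$ that bounds a disk in $C$, either alone or together with an arc of $\bdy_-C$. A meridian of a handlebody is the boundary of a compressing disk.

Suppose $\delta$ bounds a union of disjoint disks in a compression body or handlebody, and $\mu$ is a meridian that meets $\delta$. An outermost subdisk gives a subarc $w\subset\mu$ such that $\hat w$ bounds a disk in the manifold cut along those disks. We call $w$ an \textit{outermost arc} for $\delta$. When $\delta$ bounds the cocores of all the 1-handles of $C$, such an arc is a wave. So every meridian of $C$ is short for the full system of cocore boundaries.

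We now build $M$. Let $R$ be a one-holed torus, and form $C_0$ by joining two copies of $R\times[0,1]$ with six 1-handles, each running from one copy to the other. Then $P=\bdy_+C_0$ has genus $7$ and two boundary components. Let $b^-$, $b^+$, $c$ and $d$ be the boundaries of four of the cocores. Their union does not separate $P$. Let $X^\pm$ be $P$ cut along $b^\pm$, so that $b^\mp\subset X^\pm$.

Call a homeomorphism of $P$ \textit{liftable} if it lifts to every cover of degree at most $2N$ as a map that is the identity on the boundary. Any homeomorphism that is the identity on $\bdy P$ has a liftable power. This is because it permutes the finitely many such covers with labelled fibers over one point of each boundary component.

Apply Claim \ref{c:remote} to $P/d$, with $\gamma=b^\pm$ and with $\delta$ the other five cocore boundaries. Isotope the resulting map to be the identity on the two scars of $d$, so that it defines a homeomorphism of $P$. Let $\psi_\pm$ be a large negative power that is liftable. Next apply Claim \ref{c:remote} to $X^\pm$, with $\gamma=b^\mp$ and $\delta=d$. This also defines a homeomorphism of $P$, and we let $\theta_\pm$ be a large negative power that is liftable. Let $C^\pm$ be a copy of $C_0$ whose positive boundary is identified with $P$ by $\phi_\pm=\theta_\pm\psi_\pm$.

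The loop $d^\pm=\theta_\pm(d)\subset X^\pm$ bounds a cocore of $C^\pm$. Cutting along that cocore gives a compression body $B^\pm$ with positive boundary $P^\pm=P/d^\pm$. Since $\theta_\pm$ fixes $b^\pm$, we have arranged:
\begin{enumerate}
\item[(R1)] In $P^\pm$, the loop $b^\pm$ is remote from the cocore boundaries of $B^\pm$.
\item[(R2)] In $X^\pm$, the loop $b^\mp$ is remote from $d^\pm$.
\end{enumerate}
Because meridians are short, (R1) implies:
\begin{enumerate}
\item[(R3)] In a connected cover of $B^\pm$ of degree at most $N$, every meridian meets every lift of $b^\pm$ at least three times.
\end{enumerate}

Identifying the two components of $\bdy_-C_0$ turns $C_0$ into a handlebody $V_0$ of genus $8$. It turns $P$ into a closed surface $S$, and $\bdy P$ into a loop $f$ that bounds a copy of $R$. The same identification turns $C^\pm$ into a handlebody $V^\pm$. We define $M=V^-\cup_S V^+$. The two copies of $R$ form a closed surface $F\subset M$ of genus two, and $M$ cut along $F$ is $C^-\cup_P C^+$.

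The covers we need are specified by assigning a permutation of $\{1,\dots,n\}$ to each of $b^-$, $b^+$, $c$ and $f$. We require that the four generate a transitive group, and that the first three generate a group whose orbits have size at most $N$. Cut $V_0$ along the three disks and the copy of $R$ bounded by these loops. Take $n$ copies, called \textit{sheets}, and reglue them by the permutations. This gives a cover $\wt V_0$ with boundary $\wt S$. Since $\phi_\pm$ is liftable, it induces a homeomorphism $\wt\phi_\pm$ of $\wt S$ that is the identity over $f$. Attaching copies $\wt V^\pm$ of $\wt V_0$ to $\wt S$ by these maps gives a connected $n$-fold cover $\wt M$ of $M$. The preimage $\wt F$ consists of $n$ copies of $F$. We call the components of $\wt M$ cut along $\wt F$ \textit{blocks}.

\begin{clm}
\label{c:homology}
The surface $\wt S$ is a Heegaard surface of genus $7n+1$, and $\dim H_1(\wt M)=7n+1$.
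\end{clm}

\begin{proof}
The handlebody $\wt V_0$ has Euler characteristic $-7n$, which gives the first statement. Over each lift of $P$, a double cover of $\wt S$ is a cover of $P$ of degree at most $2N$. The lifts of $\phi_\pm$ to these covers fit together, so $\wt\phi_\pm$ lifts to every double cover of $\wt S$. It therefore acts trivially on $H^1(\wt S)$ and on $H_1(\wt S)$. Thus the maps $H_1(\wt S)\to H_1(\wt V^\pm)$ have the same kernel, and $H_1(\wt M)\cong H_1(\wt V_0)$.
\end{proof}

We begin with part (1) of Theorem \ref{t:main}. Write $n=m_1+\dots+m_k$, where $1\le m_i\le N$. To $b^-$ and $b^+$ assign the identity. To $c$ assign a permutation with cycles of lengths $m_1,\dots,m_k$. To $f$ assign a $k$-cycle through one element of each of these cycles. The resulting cover has $k$ blocks, arranged in a circle. Each is glued to the next along one copy of $F$, and its remaining boundary components are glued to each other in pairs. The $i$th block is a copy of $Q_{m_i}$, where $Q_m$ is the $m$-fold cyclic cover of $C^-\cup_P C^+$ determined by $c$.

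When working in $Q_m$, with $m\le N$, we keep the names $P$, $C^\pm$, $X^\pm$, $b^\pm$, and so on, for the full preimages. Since $b^-\cup b^+\cup c\cup d$ does not separate and $\theta_\pm$ is liftable, the surfaces $X^\pm$, $P^\pm$ and $Z^\pm=X^\pm/d^\pm$ are still connected. The surface $Z^\pm$ has genus $5$ when $m=1$, and its boundary loops lift with degree one. So in $Q_m$ it has genus $4m+1$.

Call a vertex of $\AC(P)$ \textit{negative} if it has a piece in $X^-$ that is short for $d^-$. Call it \textit{positive} if it has a piece in $X^+$ that is short for $d^+$.

\begin{clm}
\label{c:meridians}
In $Q_m$, every meridian of $C^-$ is negative, and every negative vertex has a piece in $X^+$ that is disjoint from $b^-$. The same holds with the signs reversed. Consequently, every meridian of $C^-$ meets every meridian of $C^+$.
\end{clm}

\begin{proof}
Put a meridian $\mu$ of $C^-$ in minimal position with $b^-\cup d^-$. Suppose it misses $d^-$. By (R3) it is not a component of $b^-$, so it cuts $X^-$ and its pieces are short. Otherwise let $w\subset\mu$ be an outermost arc for $d^-$. If $w$ meets $b^-$ at least twice, it contains a piece of $\mu$ that misses $d^-$. If not, then $\hat w$ is trivial in $P^-$ by (R3). In that case $\hat w$, and the disk it bounds, miss $b^-$. So $w$ is a wave in $X^-$, and $\mu$ is negative.

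By (R2), a short piece in $X^-$ crosses $b^+$ at least three times. The subarc between consecutive crossings is a piece in $X^+$ that misses $b^-$. (This is an elementary case of Behrstock's inequality \cite{Beh06}.) Finally, if a negative vertex were disjoint from a positive one, then a short vertex of $\AC(X^+)$ would be within distance two of $b^-$. This contradicts (R2).
\end{proof}

The upper bound now follows from the retraction argument of \cite{BJ10}.

\begin{clm}
\label{c:upper}
The surface $\wt S$ is topologically minimal, of index at most $k$.
\end{clm}

\begin{proof}
Fix a hyperbolic metric on $\wt S$ in which the lifts of $f$ are geodesics, and take all compressing disks to have geodesic boundary. Say a disk $D\subset\wt V^\pm$ is \textit{marked} in a block if one of the components of $\bdy D$ in that block is a meridian of $C^\pm$. The copies of $R$ are incompressible in $\wt V^\pm$, so an outermost disk argument shows that every disk is marked somewhere. By Claim \ref{c:meridians}, disjoint disks on opposite sides are never marked in the same block.

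Let $D_i^\pm$ be a disk in the $i$th block bounded by a component of $d^\pm$. The only pairs of these $2k$ disks that meet are the pairs $D_i^-,D_i^+$. They therefore span a join of $k$ zero-spheres, which is a $(k-1)$-sphere in $\Gamma(\wt S)$. Send each $D\subset\wt V^\pm$ to $D_i^\pm$, where $i$ is the least index of a block in which $D$ is marked. No edge is sent onto a pair $D_i^-,D_i^+$, so this defines a simplicial retraction onto the sphere. Hence $\pi_{k-1}(\Gamma(\wt S))$ is non-trivial.
\end{proof}

For the lower bound we must control the essential surfaces in $Q_m$. By an \textit{essential surface} we mean a sphere that bounds no ball, a compressing disk for $\bdy Q_m$, or a connected surface with $\chi\le0$ that is incompressible, boundary incompressible and not boundary parallel. We adapt the distance arguments of \cite{Har02} and \cite{BS05} to subsurfaces, in the spirit of \cite{JMM10}.

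Let $G$ be an essential surface with $-\chi(G)\le L$. Let $\Sigma\times[u,v]\subset Q_m$ be a product whose levels $\Sigma_t$ are properly embedded. Assume the height is Morse on $G$ and on $\bdy G$, with distinct critical values, and that $u$ and $v$ are regular. For regular $t$, let $G_t$ be the set of vertices of $\AC(\Sigma)$ represented in $G\cap\Sigma_t$. Since $G$ is two-sided, $G_t$ and $G_{t'}$ can be realized disjointly when only one critical value lies between $t$ and $t'$. Since $G$ is essential, a component of $G\cap\Sigma_t$ that is trivial in $\Sigma_t$ is trivial in $G$. Call the level \textit{clean} if the converse holds as well.

\begin{clm}
\label{c:progress}
Let $T$ be $\Sigma$, or a component of $\Sigma$ cut along some loops. Suppose that every regular level in $[u,v]$ is clean, and that every $G_t$ has a vertex that cuts $T$. Then the pieces in $T$ of all these vertices form a set of diameter at most $12L+4$ in $\AC(T)$.
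\end{clm}

\begin{proof}
Choose finitely many regular levels, including $u$ and $v$, with one between any two consecutive critical values. Their non-trivial intersections with $G$ are disjoint, so they fall into at most $6L$ parallelism classes in $G$. Choose a representative of each class.

Two consecutive members of a class cobound an annulus or rectangle $\Pi\subset G$. Apart from these two members, $\Pi$ meets $\Sigma_u\cup\Sigma_v$ only in trivial arcs and loops. Discard the disks that these cut off from $\Pi$. If what remains lies in $\Sigma\times[u,v]$, then replacing the discarded disks by disks in $\Sigma_u\cup\Sigma_v$ shows that the two members are properly homotopic, and hence isotopic, in $\Sigma$. If it lies outside, then both members lie in $\Sigma_u\cup\Sigma_v$.

Therefore every vertex of every $G_t$ belongs to $G_u$, belongs to $G_v$, or is one of the chosen representatives. The pieces in question are thus covered by $6L+2$ sets of diameter at most one. They span a connected subgraph of $\AC(T)$, and a shortest path in this subgraph has at most two vertices in each of the sets.
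\end{proof}

We will use Waldhausen's theorem that a connected incompressible surface in $\Sigma\times[0,1]$, with boundary in $\Sigma\times\{1\}$, is parallel to a subsurface of $\Sigma\times\{1\}$ \cite[\S3]{Wal68}.

\begin{clm}
\label{c:essential}
Let $m\le N$. Every essential surface $G\subset Q_m$ with $-\chi(G)\le L$ has genus at least $8m+2$. In particular, $Q_m$ is irreducible, has incompressible boundary, and contains no essential annulus or torus.
\end{clm}

\begin{proof}
We run the argument first for spheres and disks. In the other cases we may then assume that $Q_m$ is irreducible with incompressible boundary.

A spine of $C^\pm$ consists of $\bdy_-C^\pm$ and the cores of the 1-handles, extended vertically. The complement of the two spines is $P\times(-1,1)$. Put $G$ in general position. For $t$ close to $\pm1$, the vertices of $G_t$ miss the cocores of $C^\pm$. If a level is not clean, consider the components of $G\cap P_t$ that are trivial in $G$ but not in $P_t$, and take one that is innermost or outermost in $G$. After surgery along trivial intersections, the disk it cuts off lies on one side of $P_t$. Peripheral loops are not null-homotopic in $C^\pm$, so $G_t$ contains a meridian of $C^-$ or $C^+$.

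We first show that, for any position of $G$, no $G_t$ is empty. Suppose $G_t=\emptyset$, so that the level is clean. If $G$ is a sphere or disk then all its intersections with $P_t$ are trivial. Surgery then gives an essential sphere or disk on one side of $P_t$, which is impossible. In the other cases, remove the trivial intersections by an isotopy. Only peripheral loops remain, so we can also isotope $G$ off the cocores on both sides. It then lies in a collar of $\bdy Q_m$ and is boundary parallel, a contradiction.

Next we find a regular value $s$ such that no vertex of $G_s$ cuts $X^-$. Suppose there is none. Call a regular value $t$ \textit{far} if $G_t$ contains a negative vertex. Call it \textit{near} if some vertex of $G_t$ has a piece in $X^-$ that can be made disjoint from $b^+$. Values close to $-1$ are far. For $t$ close to $1$, each vertex of $G_t$ is positive or is a component of $b^+$, so $t$ is near by Claim \ref{c:meridians}. By the same claim, each level that is not clean is far or near. So there are an interval of far regular values and an interval of near regular values with only clean regular levels between them. By Claim \ref{c:progress}, a short vertex of $\AC(X^-)$ is within distance $12L+7<K$ of $b^+$. This contradicts (R2).

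Thus $s$ exists, and $G_s$ is a non-empty set of components of $b^-$. By Claim \ref{c:meridians}, meridians of both $C^-$ and $C^+$ cut $X^-$, so this level is clean. Hence $G$ contains a non-trivial loop. This disposes of spheres and disks.

Now repeat the search on $[s,1)$ with the signs reversed, noting that $s$ is near in the new sense. We obtain a clean level $s'>s$ for which $G_{s'}$ consists of components of $b^+$. Remove the trivial intersections with $P_s\cup P_{s'}$ by an isotopy. Let $G^-$ be the part of $G$ below $P_s$, and $G^+$ the part above $P_{s'}$. These are disjoint. It suffices to show that $G^\pm$ contains a copy of $Z^\pm$, which has genus $4m+1$. By symmetry we need only treat $G^-$.

Identify the region below $P_s$ with $C^-$. The surface $G^-$ is incompressible, and meets $P_s$ in loops that we may take close to $b^-\cup\bdy P$. So it can be isotoped off the disks bounded by $d^-$, into $B^-$. Sweep out $B^-$ by copies of $P^-$. Near the spine, every vertex that occurs is short for the cocores. The loops of $G\cap P_s$ are non-trivial in $G$, so a level that is not clean contains a meridian of $B^-$, which is also short. The top level contains a component of $b^-$. By (R1) and Claim \ref{c:progress}, some regular level contains no vertex of $\AC(P^-)$. After an isotopy in $B^-$, that level meets $G^-$ only in peripheral loops.

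Let $G'$ be the part of $G^-$ above this level. It is an incompressible surface in $P^-\times[0,1]$. Isotope it to meet the annuli $b^-\times[0,1]$ only in core loops, and cut along these annuli. Each resulting component is incompressible in $Z^-\times[0,1]$, and its boundary loops can be slid to peripheral loops of $Z^-\times\{1\}$. By Waldhausen's theorem it is an annulus or a copy of $Z^-$.

If all are annuli, then so are the components of $G'$. No component of $b^-$ is homotopic in $P^-$ to another, or into $\bdy P^-$. So an annulus of $G'$ with one end parallel to $b^-$ has both ends on the top level, and is parallel into a neighborhood of $b^-$. Pushing these annuli across $P_s$ makes $G_s$ empty, which we have seen is impossible.
\end{proof}

\begin{clm}
\label{c:hyperbolic}
The surface $F$ is incompressible, and $M$ is hyperbolic.
\end{clm}

\begin{proof}
Apply Claim \ref{c:essential} with $m=1$. It shows that $F$ is incompressible, and that $M$ is irreducible and contains no incompressible torus. If $M$ were Seifert fibered then $F$ would be horizontal. Then $Q_1$ would be an $I$-bundle, and would contain an essential annulus. So $M$ is hyperbolic by Thurston's theorem for Haken manifolds \cite{Thu82}.
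\end{proof}

The last ingredient for part (1) is the following theorem of Bachman. Here $\eta(F)$ is an open regular neighborhood.

\begin{thm}[Theorem 3.7 in \cite{Bac10}]
\label{t:bachman}
Let $F$ be a properly embedded, incompressible surface in an irreducible 3-manifold $M$, and let $H$ be a properly embedded surface of topological index $i$. Then $H$ can be isotoped to be transverse to $F$ away from $p\le i$ saddles, so that $H\setminus\eta(F)$ has topological index at most $i-p$ in $M\setminus\eta(F)$.
\end{thm}

\begin{clm}
\label{c:lower}
The surface $\wt S$ has topological index at least $k$.
\end{clm}

\begin{proof}
This is clear for $k=1$. Suppose $k\ge2$ and the index is less than $k$. Use Theorem \ref{t:bachman}, applied to $\wt F$, to isotope $\wt S$ to a surface $H$. Identify the blocks with the components of $\wt M\setminus\eta(\wt F)$, and let $H_i$ be the part of $H$ in the $i$th block.

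Push boundary parallel disk components of the $H_i$ into $\eta(\wt F)$. This does not change their disk complexes. Now no loop of $\bdy H_i$ is trivial in the boundary of its block. Otherwise an innermost one would give a compressing disk disjoint from all others, and $\Gamma(H\setminus\eta(\wt F))$ would be a cone. Thus the boundaries of the blocks cut $H$ into surfaces with $\chi\le0$. Setting $x_i=-\chi(H_i)$, we have $\sum x_i\le 14n$.

The complex $\Gamma(H\setminus\eta(\wt F))$ is the join of the $\Gamma(H_i)$, and a join of $k$ non-empty complexes is $(k-2)$-connected. So some $H_j$ is incompressible. If all its components were boundary parallel, or if it were empty, then $H$ would miss a parallel copy of a component of $\wt F$. But a handlebody contains no closed incompressible surface. Hence some component of $H_j$ is not boundary parallel. Boundary compressing it as far as possible leaves an essential component, and increases neither $-\chi$ nor genus. To contradict Claim \ref{c:essential}, it remains to prove
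\begin{equation}
\label{e:goal}
\mathrm{genus}(H_j)\le 8m_j+1\qquad\text{and}\qquad x_j\le L.
\end{equation}
Here the genus of a disconnected surface is the sum over its components.

Suppose a surface transverse to $H$ divides $\wt M$ into $A$ and $A'$. Intersection with $H$ defines a map $H_2(\wt M)\to H_1(H)$, Poincar\'e dual to the restriction $H^1(\wt M)\to H^1(H)$. Since $H$ is a Heegaard surface, this map is injective and its image is isotropic. The cokernel of $H_2(A')\to H_2(\wt M)$ embeds in $H_2(A,\bdy A)\cong H^1(A)$. By Claim \ref{c:homology}, the image of $H_1(H\cap A')$ in $H_1(H)$ therefore contains an isotropic subspace $\Lambda$ with
\begin{equation}
\label{e:isotropic}
\dim\Lambda\ge 7n+1-\dim H_1(A).
\end{equation}

First let $A$ be the $j$th block. Its fundamental group is carried by $C^-$, a handlebody of genus $8m_j+1$. The subspace $\Lambda$ is orthogonal to the image of $H_1(H_j)$, so $\dim\Lambda\le 7n+1-\mathrm{genus}(H_j)$. With \eqref{e:isotropic}, this gives the first inequality of \eqref{e:goal}.

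For the second, call the $i$th block \textit{heavy} if $x_i>14m_i$. We may assume the $j$th block is heavy. Not all blocks are heavy, so it lies in a maximal run $J$ of consecutive heavy blocks that is not the whole circle. Set $n_J=\sum_{i\in J}m_i$. Let $A$ be the union of these blocks and the closures of the components of $\eta(\wt F)$ adjacent to them. Up to collars, $A\cap\wt V^-$ is made from compression bodies of total Euler characteristic $-8n_J$ by $n_J-1$ gluings along $R$. It is a handlebody of genus $7n_J+2$. The group $\pi_1(A\cap\wt S)$ surjects onto $\pi_1(A\cap\wt V^+)$, so this handlebody carries $\pi_1(A)$. Thus $\dim H_1(A)\le 7n_J+2$.

The two components of $\bdy A$ lie in blocks that are not heavy. By Claim \ref{c:essential}, the annular components of $H_i$ in these blocks are boundary parallel. Enlarge $A$ by an isotopy so that it contains those that meet $\bdy A$, together with their regions of parallelism. This only deletes components from $H\cap A'$. Each remaining boundary loop belongs to a component with $\chi<0$ of one of at most two surfaces $H_i$ with $x_i\le14N$. A connected surface with $\chi<0$ has at most $-3\chi$ boundary loops. So $H\cap A'$ has $\beta\le84N$ boundary loops.

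Let $g$ be the genus of $H\cap A'$. Then $\dim\Lambda\le g+\beta$. As $H\cap A'$ has no closed components, \eqref{e:isotropic} gives
\[
-\chi(H\cap A')\ge 2g-\beta\ge 2\dim\Lambda-3\beta\ge 14(n-n_J)-2-252N.
\]
Hence $\sum_{i\in J}x_i\le 14n_J+252N+2$. Every block of $J$ is heavy, so
\[
x_j\le 14m_j+252N+2\le L.
\]
This proves \eqref{e:goal}.
\end{proof}

Claims \ref{c:upper} and \ref{c:lower} give part (1) of Theorem \ref{t:main}. The case $n=k=1$ shows that $S$ itself has index 1.

We turn to part (2), and fix $3\le n\le N$. From now on $\wt M$ is the cover obtained by assigning the cycle $(1\ 2\ \cdots\ n-1)$ to $b^+$, the cycle $(2\ 3\ \cdots\ n)$ to $b^-$, and the identity to $c$ and $f$. Then $X^-$ has two lifts. One of them, $Y^-$, has degree $n-1$, and the other has degree one and comes from sheet $n$. Likewise $X^+$ has a lift $Y^+$ of degree $n-1$, and a lift of degree one that comes from sheet $1$.

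Let $e^\pm$ be the lift of $d^\pm$ in the degree one lift of $X^\pm$, and let $E^\pm\subset\wt V^\pm$ be the disk it bounds. The loops $e^-$ and $e^+$ are disjoint, and their union does not separate $\wt S$. Let $U^\pm$ be the handlebody obtained by cutting $\wt V^\pm$ along $E^\pm$. Its boundary is $\wt S/e^\pm$, which contains both $Y^\pm$ and $e^\mp$.

\begin{clm}
\label{c:span}
Every meridian $\mu$ of $U^\pm$ meets $e^\mp$. The loops of $\bdy U^\pm$ that miss both $\mu$ and $e^\mp$ span a subspace of $H_1(\bdy U^\pm)$ of dimension at most $2n+11$.
\end{clm}

\begin{proof}
By symmetry we consider only $U^-$. Let $\Theta$ consist of the $n$ lifts of $b^-$ and the lifts of $f$ in sheets $1,\dots,n-1$. These $2n-1$ loops cut $\bdy U^-$ into $Y^-$ and a surface $T$ of genus $6$. Each has $Y^-$ on at least one side. Let $\delta$ be the preimage of $d^-$ in $Y^-$, and let $U_0$ be $U^-$ cut along the disks bounded by $\delta$.

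Cutting $U_0$ along the lifts of $R$ gives an $n$-fold cover of $B^-$. A meridian of $U_0$, in minimal position with the lifts of $f$ and $b^-$, contains an arc or loop that is a meridian of a component of this cover. So by (R3), every meridian of $U_0$ meets $\Theta$ at least three times.

Put $\mu$ in minimal position with $\Theta\cup\delta$. We show that it has a piece in $Y^-$ that is short for $\delta$. If $\mu$ misses $\delta$, we need only check that it cuts $Y^-$. If it did not, it would lie in $T$ or be parallel to a loop of $\Theta$, and so be a meridian of $U_0$ that misses $\Theta$.

If $\mu$ meets $\delta$, take an outermost arc $w$ for $\delta$. If $w$ contains an entire piece of $\mu$ in $Y^-$, that piece is short. Otherwise $w$ meets $\Theta$ at most twice, so $\hat w$ bounds a disk in $\bdy U_0$. If $w$ meets $\Theta$ at all then it does so twice, with its middle segment in $T$. Half of the disk is then a bigon in $T$ between $\mu$ and $\Theta$, contrary to minimal position. So $w$ misses $\Theta$, and is a wave in $Y^-$.

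By Claim \ref{c:meridians}, $d^+$ cuts $X^-$. Its lift $e^+$ comes from sheet $1$, so it cuts $Y^-$. It also misses the lifts of $b^+$. Suppose $\mu$ misses $e^+$, or some loop that cuts $Y^-$ misses both. Then a short vertex of $\AC(Y^-)$ is within distance three of a lift of $b^+$, contradicting (R2). So every non-trivial loop that misses both is isotopic into $T$ or $\Theta$. Such loops span a subspace of dimension at most $12+(2n-1)$.
\end{proof}

Call a meridian of $\wt V^\pm$ \textit{tame} if it can be isotoped off $e^\pm$ to a loop that is trivial in $\bdy U^\pm$. Such a meridian is parallel to $e^\pm$, or bounds a one-holed torus containing $e^\pm$.

\begin{clm}
\label{c:tame}
Let $\mu^-$ and $\mu^+$ be disjoint meridians of $\wt V^-$ and $\wt V^+$. Then both are tame, and both can be isotoped off $e^-\cup e^+$.
\end{clm}

\begin{proof}
We keep all meridians in minimal position with $e^-\cup e^+$. A meridian $\mu$ of $\wt V^\pm$ that is not tame yields a meridian $\ell$ of $U^\pm$, as follows. If $\mu$ misses $e^\pm$, let $\ell=\mu$. Otherwise let $\ell=\hat w$, for an outermost arc $w$ for $e^\pm$. To see that $\hat w$ is non-trivial, suppose $w$ is a wave, ending on the scar $s$. The disk it cuts off contains the other scar $s'$. By minimal position, every arc of $\mu$ that leaves $s'$ must end on $s$. So $s$ carries at least two more endpoints than $s'$, whereas the two numbers are equal.

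By Claim \ref{c:span}, $\ell$ meets $e^\mp$. Hence
\begin{equation}
\label{e:tame}
\text{every meridian of $\wt V^\pm$ that misses $e^\mp$ is tame.}
\end{equation}

Suppose that neither $\mu^-$ nor $\mu^+$ is tame, and let $\ell^-$ and $\ell^+$ be the corresponding meridians of $U^-$ and $U^+$. The surface $\Sigma=\wt S/(e^-\cup e^+)$ has genus $7n-1$. In $\Sigma$, the loop $\ell^-$ becomes a family of arcs that end on the scars of $e^+$. At most one of these arcs meets a scar of $e^-$, and the others are subarcs of $\mu^-$. Let $A$ be a thin regular neighborhood of these other arcs and the two scars of $e^+$. Let $A'$ be the closure of $\Sigma\setminus A$.

The surface $A'$ lies in $\bdy U^-\setminus e^+$, and meets $\ell^-$ in at most one arc. The surface $A$ lies in $\bdy U^+\setminus e^-$. Since $\mu^+$ misses $\mu^-$, it meets $\ell^+$ in at most one arc, where $\ell^+$ crosses a scar of $e^+$. Cut $A$ and $A'$ along these arcs. The class in $H_1(\Sigma)$ of a loop in $\bdy U^\pm\setminus e^\mp$ depends only on its class in $H_1(\bdy U^\pm)$, and does so linearly. So by Claim \ref{c:span}, the first homology of each cut surface has image of dimension at most $2n+11$ in $H_1(\Sigma)$. Regluing along an arc adds at most one to this dimension.

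By duality, the images of $H_1(A)$ and $H_1(A')$ in $H_1(\Sigma)$ are annihilators of each other under the intersection form. Their dimensions therefore sum to $14n-2$. This gives
\[
14n-2\le 2(2n+12),
\]
which is false for $n\ge3$.

So one of the two meridians, say $\mu^-$, is tame. Suppose $\mu^+$ meets $e^-$. Then $\mu^-$ bounds a one-holed torus $O$ containing $e^-$, and $\mu^+$ is a non-separating loop in $O$. It follows that $\bdy O$ is a meridian of $\wt V^+$, and by \eqref{e:tame} it is tame as such. It separates $\wt S$, and $\wt S$ has genus more than two, so $O$ contains $e^+$ as well. But disjoint non-separating loops in a one-holed torus are parallel, and $e^-$ and $e^+$ are not. Thus $\mu^+$ misses $e^-$, and is tame by \eqref{e:tame}. The same argument with the signs reversed shows that $\mu^-$ misses $e^+$.
\end{proof}

\begin{clm}
\label{c:contractible}
The complex $\Gamma(\wt S)$ is contractible.
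\end{clm}

\begin{proof}
Let $\Gamma^\pm$ be the subcomplex spanned by the disks in $\wt V^\pm$. It is the disk complex of a handlebody, so it is contractible \cite{McC91}. Let $\Xi$ be the closed star of $E^-$ in $\Gamma(\wt S)$. By Claim \ref{c:tame}, every simplex with vertices on both sides lies in $\Xi$. Hence $\Gamma(\wt S)=\Gamma^-\cup\Xi\cup\Gamma^+$.

The intersection $\Gamma^-\cap\Xi$ is a cone with apex $E^-$, so $\Gamma^-\cup\Xi$ is contractible. This union meets $\Gamma^+$ in the subcomplex spanned by the disks of $\wt V^+$ that miss $E^-$. These disks are tame, and $E^+$ is one of them, so they span a cone with apex $E^+$. Thus $\Gamma(\wt S)$ is a union of two contractible complexes with contractible intersection.
\end{proof}

This gives part (2), and completes the proof of Theorem \ref{t:main}. For Theorem \ref{t:smith} we need one classical result.

\begin{thm}[P. A. Smith; see Section VII.10 in \cite{Bro82}]
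\label{t:fixed}
If a finite $p$-group acts simplicially on a finite dimensional, $\mathbb Z/p$-acyclic complex, then its fixed set is $\mathbb Z/p$-acyclic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:smith}]
Let $\wt S$ be the lift of $S$, and $\Phi$ the deck group. Give $S$ a hyperbolic metric and lift it to $\wt S$. A compressing disk in a handlebody is determined up to isotopy by its boundary. So a vertex of either disk complex is a simple closed geodesic, together with a side on which it bounds a disk. Vertices span a simplex exactly when no two of their geodesics cross.

The lifts of a compressing disk for $S$ form a $\Phi$-orbit that spans a simplex. Conversely, suppose an orbit spans a simplex. Its geodesics then project to a simple closed geodesic $\gamma$, a power of which is null-homotopic in the corresponding handlebody. Free groups have no torsion, so $\gamma$ is null-homotopic there, and bounds a disk by Dehn's Lemma. Thus the orbits that span simplices correspond bijectively to the vertices of $\Gamma(S)$. A union of such orbits spans a simplex exactly when the corresponding vertices do.

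A point of $\Gamma(\wt S)$ is fixed by $\Phi$ exactly when its barycentric coordinates are constant on orbits. The fixed set is therefore homeomorphic to $\Gamma(S)$, which is not $\mathbb Z/p$-acyclic. By Theorem \ref{t:fixed}, $\Gamma(\wt S)$ is not contractible.
\end{proof}

Since double covers are regular, three is the least degree of a cover in which an index 1 Heegaard surface of genus at least two can fail to lift to a topologically minimal surface.

\end{document}
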